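# Sector Probabilities, Inverse Design, and a Sharp Bottleneck Law for Grover-Coined Quantum Walks on Nonuniform Multiedge Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a path with constant edge multiplicity, the initial state of a Grover-coined walk can divide its probability at will among two propagating and two trapped sectors. We determine how much of this control survives when the multiplicities are arbitrary. For every multiplicity sequence, we derive the sector probabilities, describe the attainable targets, and construct all initial states that realize them. Every target is attainable precisely when the multiplicity is constant, and at least two, on each side of the launch vertex. In general, control of the direction through the initial phase is governed by one number, the frequency-averaged transmission $g$ of the path. A single vertex with adjacent multiplicities $p$ and $q$, located anywhere, forces $g\le\Phi(\arcsin[2\sqrt{pq}/(p+q)])$, where $\Phi$ is the least concave majorant of $\sin^2$. This bound is optimal for every ratio $p/q$. It has a finite-time form that extends to arbitrary graphs and coins. It also reveals a threshold: the rest of the path can raise $g$ above its value for the isolated junction if and only if the multiplicity ratio exceeds $2.30\ldots$. For bounded multiplicities, $g>0$ exactly when both tails are eventually periodic.

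## I. Introduction

The direction in which a coined quantum walk travels can be selected through its initial state. For a homogeneous two-state walk on the line, Konno's limit theorem gives this dependence explicitly [1]. Limit laws are also known for a single defect [2] and for coins that converge at both ends of the line [3]. With the Grover coin, parallel edges add two effects. Equal amplitudes on half of the channels at a vertex pass without reflection [4], whereas amplitudes of zero sum oscillate in place [5]. Bougroura [6] recently combined these effects on a path of constant multiplicity. There each local state splits into two propagating and two trapped components, and any four probabilities summing to one can be prepared. For unequal blocks, that work gives the action of a single coin but not the resulting dynamics.

Spectral theory supplies tools for general coin sequences. Two-state walks are CMV matrices [7], their first-return amplitudes are generated by Schur functions [8], and symmetric Grover walks reduce to such walks [9]. The absolutely continuous states split into right- and left-escaping parts [10,11], and the scattering matrix is known in terms of half-line data [11]. The Landauer formula relates transmission to steady currents [12,13]. We use these ideas throughout.

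Limits imposed by weakly transmitting sites have been studied through velocities. Asymptotically reflecting sites can exclude ballistic motion [14]. For periodic coins, Abdul-Rahman, Jackson, and Ong [15] bound the velocity in terms of the weakest coin. That estimate is perturbative, and its constant grows with the period. Limits on broadband matching go back to Fano's work on electrical networks [16].

Here we solve the inverse-design problem of Ref. [6] for every multiplicity sequence [Eqs. (16) and (18)] and identify the paths on which complete control survives. We then find the exact limit that one vertex imposes on the directional response, whatever the rest of the path [Eqs. (26) and (28)]. This limit concerns a different observable from those of Refs. [14,15], and it needs neither periodicity nor a small parameter. To our knowledge, the bound and its optimality are new even for two-state walks.

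Section II defines the model, and Sec. III separates its transport modes. Section IV treats the probabilities and the inverse problem. Section V proves the bottleneck law, and Sec. VI gives exact examples. Appendix A extends the law to arbitrary graphs.

## II. Model and local dynamics

A bundle of $m_n\ge1$ parallel edges joins vertices $n$ and $n+1$, for each $n\in\mathbb Z$. The sequence $(m_n)$ is arbitrary and may be unbounded. Vertex $n$ has a left block of $m_{n-1}$ channels and a right block of $m_n$ channels, so its degree is $d_n=m_{n-1}+m_n$. The shift $S$ exchanges the two channels of each edge, and one step is

$$U=SG,\qquad G=\bigoplus_n\Big(\frac{2}{d_n}\mathbf 1\mathbf 1^\dagger-I\Big).\tag{1}$$

Let $e_n^L$ and $e_n^R$ be the normalized uniform vectors on the two blocks at $n$. Then

$$Ge_n^L=r_ne_n^L+\tau_ne_n^R,\qquad Ge_n^R=\tau_ne_n^L-r_ne_n^R,\qquad Se_n^R=e_{n+1}^L,\tag{2}$$

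where

$$r_n=\frac{m_{n-1}-m_n}{d_n},\qquad \tau_n=\frac{2\sqrt{m_{n-1}m_n}}{d_n}=\sin\beta_n,\qquad 0<\beta_n\le\frac\pi2 .\tag{3}$$

The closed span $\mathcal M$ of these vectors is invariant under $G$ and $S$. We call it the mean space. At vertex $n$ it has the orthonormal basis

$$s_n=\frac{\sqrt{m_{n-1}}\,e_n^L+\sqrt{m_n}\,e_n^R}{\sqrt{d_n}},\qquad a_n=\frac{\sqrt{m_n}\,e_n^L-\sqrt{m_{n-1}}\,e_n^R}{\sqrt{d_n}},$$

with $Gs_n=s_n$ and $Ga_n=-a_n$.

Let $\chi_n$ project onto the channels of all bundles to the right of vertex $n$. It commutes with $S$ and with every coin except the one at $n$. Equation (2) therefore gives

$$J_n:=U^\dagger\chi_nU-\chi_n=\tau_n\big(|\psi_n^+\rangle\langle\psi_n^+|-|\psi_n^-\rangle\langle\psi_n^-|\big),\qquad \psi_n^\pm=\frac{s_n\pm a_n}{\sqrt2}.\tag{4}$$

On a uniform path, $\psi_n^+$ and $\psi_n^-$ are the right- and left-moving states of Ref. [6].

We launch the walk at vertex $0$. We omit the index $0$ from $r,\tau,d,s,a,\chi$, and write $p=m_{-1}$ and $q=m_0$. A normalized local state with block means $\bar x$ and $\bar y$ has the unique expansion

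$$V=c_ss+c_aa+w_L+w_R,\qquad c_s=\frac{p\bar x+q\bar y}{\sqrt d},\qquad c_a=\sqrt{\frac{pq}{d}}\,(\bar x-\bar y),\tag{5}$$

where $w_L$ and $w_R$ are zero-sum vectors in the left and right blocks.

## III. Characterization of the transport modes

### A. Trapping modes

Let $w$ be a zero-sum vector in one block. Then $Sw$ is a zero-sum vector at the other end of the same bundle, and $G=-I$ on both vectors. Hence $Uw=-Sw$ and $U^2w=w$. The trapping mechanism of Refs. [5,6] is thus unaffected by the multiplicities, and

$$T_L=\|w_L\|^2,\qquad T_R=\|w_R\|^2 .\tag{6}$$

The remaining component $\psi=c_ss+c_aa$ has weight $W=1-T_L-T_R$. Until Appendix A, operators are restricted to $\mathcal M$.

### B. Propagating modes and completeness

We recall the construction of Refs. [10,11]. Replace the coin at $0$ by the identity to obtain a walk $U_0$ that commutes with $\chi$. Since $U-U_0$ has finite rank, the Birman–Krein theorem [17] applies. It states that the strong limit $\Omega=\lim_{t\to\infty}U_0^{-t}U^tP_{\rm ac}$ exists and is a unitary equivalence between the absolutely continuous parts of $U$ and $U_0$. Here $P_{\rm ac}$ is the absolutely continuous projection of $U$.

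Thus $\Omega^\dagger\chi\Omega$ and $\Omega^\dagger(I-\chi)\Omega$ are orthogonal projections commuting with $U$. Call their ranges $\mathcal P_R$ and $\mathcal P_L$. Absolutely continuous states leave every finite set, so these subspaces consist of states escaping to the right and to the left. With $\mathcal B$ the singular spectral subspace,

$$\mathcal M=\mathcal P_R\oplus\mathcal P_L\oplus\mathcal B .$$

The weights of $\psi$ in these sectors are

$$P_R=\lim_{t\to\infty}\|\chi U^tP_{\rm ac}\psi\|^2,\qquad P_L=\lim_{t\to\infty}\|(I-\chi)U^tP_{\rm ac}\psi\|^2,\qquad B=W-P_R-P_L.\tag{7}$$

The fifth weight $B$ is absent on a uniform path. It collects the bound states created by multiple reflection and any singular continuous component.

### C. Return amplitudes of the two half-paths

Let $\chi'=\chi-|e_0^R\rangle\langle e_0^R|$ be the projection onto the vertices $n\ge1$. For $|z|<1$, define

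$$\phi=(I-zU\chi')^{-1}e_1^L,\qquad f_+(z)=z\langle e_0^R,\phi\rangle .$$

The two terms in $\phi=e_1^L+zU\chi'\phi$ are orthogonal, and $\chi\phi=\phi$. Taking norms gives

$$(1-|z|^2)\|\phi\|^2=1-|f_+|^2.\tag{8}$$

Hence $f_+$ is analytic with $|f_+|<1$. Its Taylor coefficients are real, and $f_+(0)=0$. The mirror-image construction on the left defines $f_-$.

Put $\hat\psi=(I-zU)^{-1}\psi$, and let $u=\langle e_0^L,G\hat\psi\rangle$ and $v=\langle e_0^R,G\hat\psi\rangle$ be the outgoing amplitudes. We have $\chi U\hat\psi=ve_1^L+U\chi'\hat\psi$ and $\chi'\hat\psi=z\chi'U\hat\psi$. Together these give $\chi U\hat\psi=v\phi$. By Eq. (8) and its mirror image,

$$\begin{aligned}(1-|z|^2)\|\chi U\hat\psi\|^2&=(1-|f_+|^2)|v|^2,\\ (1-|z|^2)\|(I-\chi)U\hat\psi\|^2&=(1-|f_-|^2)|u|^2.\end{aligned}\tag{9}$$

It also follows that the components of $\hat\psi-\psi$ at vertex $0$ are $f_-u$ and $f_+v$. Since $G^2=I$,

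$$\begin{pmatrix}r-f_-&\tau\\ \tau&-r-f_+\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}\langle e_0^L,\psi\rangle\\ \langle e_0^R,\psi\rangle\end{pmatrix}.\tag{10}$$

With $D=1+r(f_+-f_-)-f_+f_-$, the solution is

$$v=\frac{\sqrt q\,(1+f_-)c_s+\sqrt p\,(1-f_-)c_a}{\sqrt d\,D},\qquad u=\frac{\sqrt p\,(1+f_+)c_s-\sqrt q\,(1-f_+)c_a}{\sqrt d\,D}.\tag{11}$$

To compute $f_\pm$, let $f_\pm^{(n)}$ be the same functions based at vertex $n$. At vertex $1$, the vector $\phi$ has components $1$ and $f_+^{(1)}v_1$, where $v_1=\tau_1-r_1f_+^{(1)}v_1$ is its outgoing amplitude to the right. Moreover, $f_+=z^2(r_1+\tau_1f_+^{(1)}v_1)$. Eliminating $v_1$, translating, and reflecting, we obtain

$$f_+^{(n-1)}=z^2\frac{f_+^{(n)}+r_n}{1+r_nf_+^{(n)}},\qquad f_-^{(n+1)}=z^2\frac{f_-^{(n)}-r_n}{1-r_nf_-^{(n)}}.\tag{12}$$

This is Schur's algorithm [18]. As functions of $z^2$, the ratios $f_+/z^2$ and $f_-/z^2$ have Schur parameters $(r_1,r_2,\dots)$ and $(-r_{-1},-r_{-2},\dots)$. In particular, $f_+\equiv0$ exactly when $m_0=m_1=\cdots$.

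### D. Averaged transmission

Set $k^{(n)}=(r_n+f_+^{(n)})/(1+r_nf_+^{(n)})$ and $k=k^{(0)}$. Then $D=(1+rf_+)(1-kf_-)$, and

$$\Theta:=\frac{\tau^2(1-|f_+|^2)(1-|f_-|^2)}{|D|^2}=1-\left|\frac{k-f_-^*}{1-kf_-}\right|^2\in[0,1].\tag{13}$$

The functions $f_\pm$ and $D$ are bounded and analytic, and $D(0)=1$. They therefore have radial limits almost everywhere on the unit circle, with $D\ne0$ almost everywhere. Writing $\mu$ for normalized arc length, we define

$$g=\int\Theta\,d\mu .\tag{14}$$

On the circle, Eq. (12) says that the single disk automorphism

$$M_n(y)=\frac{r_n+z^2y}{1+r_nz^2y}\tag{15}$$

sends $k^{(n+1)}$ to $k^{(n)}$ and $f_-^{(n+1)*}$ to $f_-^{(n)*}$. The last expression in Eq. (13) is invariant under such maps. Thus $g$ does not depend on the launch vertex.

## IV. Sector probabilities and inverse state design

### A. Probabilities for arbitrary multiplicities

For any $\psi\in\mathcal M$ and $z=\rho e^{i\theta}$, let $\nu_\rho[\psi]=(1-\rho^2)\|\chi U(I-zU)^{-1}\psi\|^2$. Its square root is a seminorm in $\psi$. It is bounded above by $(1-\rho^2)\|(I-zU)^{-1}\psi\|^2$, which is a Poisson integral of the spectral measure of $\psi$.

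For the singular part of $\psi$, this Poisson integral tends to zero almost everywhere as $\rho\to1$. Hence $\nu_\rho[P_{\rm ac}\psi]$ has the same almost-everywhere limit as $\nu_\rho[\psi]$, which Eq. (9) supplies for our local state. For $P_{\rm ac}\psi$, the Poisson integral converges in $L^1$, so $\nu_\rho[P_{\rm ac}\psi]$ is uniformly integrable. Parseval's identity now gives

$$P_R=\lim_{\rho\to1}(1-\rho^2)\sum_{t\ge0}\rho^{2t}\|\chi U^{t+1}P_{\rm ac}\psi\|^2=\int(1-|f_+|^2)|v|^2\,d\mu .$$

Insert Eq. (11). The cross term contains $(1+f_-^*)(1-f_-)=1-|f_-|^2-2i\operatorname{Im}f_-$. Its imaginary part is odd under $z\mapsto z^*$ and drops out of the integral. The same calculation applies to $P_L$. For every multiplicity sequence, we conclude that

$$\boxed{\begin{aligned}P_R&=R_s|c_s|^2+R_a|c_a|^2+\frac g\tau\operatorname{Re}(c_s^*c_a),\\ P_L&=L_s|c_s|^2+L_a|c_a|^2-\frac g\tau\operatorname{Re}(c_s^*c_a),\end{aligned}}\tag{16}$$

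where

$$\begin{aligned}R_s&=\frac qd\int\frac{(1-|f_+|^2)|1+f_-|^2}{|D|^2}d\mu,&\quad R_a&=\frac pd\int\frac{(1-|f_+|^2)|1-f_-|^2}{|D|^2}d\mu,\\ L_s&=\frac pd\int\frac{(1-|f_-|^2)|1+f_+|^2}{|D|^2}d\mu,&\quad L_a&=\frac qd\int\frac{(1-|f_-|^2)|1-f_+|^2}{|D|^2}d\mu.\end{aligned}\tag{17}$$

Varying the relative phase of $c_s$ and $c_a$ moves $P_R$ through an interval of length at most $Wg/\tau$. This length is reached when $|c_s|=|c_a|$.

For a launch from one bundle, $g$ measures the entire range of control. Let the mean component be $\eta e_0^R+\eta'e_1^L$, with $|\eta|^2+|\eta'|^2=W$. The parity operator $(-1)^n$ anticommutes with $U$ and $U_0$, so it commutes with the projection onto $\mathcal P_R$. The two terms therefore do not interfere. Since $e_1^L=UGe_0^R$, Eq. (16) gives $P_R(e_1^L)-P_R(e_0^R)=g$. Thus $P_R=WP_R(e_0^R)+g|\eta'|^2$, which fills an interval of length exactly $Wg$.

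### B. Inverse design: the general solution

We return to a launch from vertex $0$. Put $\xi=2\operatorname{Re}(c_s^*c_a)$ and $\zeta=|c_s|^2-|c_a|^2$. At fixed $W$, these variables fill the disk of radius $W$. A block supports a nonzero deviation only when it has at least two channels, so we require $T_L=0$ if $p=1$ and $T_R=0$ if $q=1$.

Subject to this requirement, nonnegative numbers $(P_R,T_L,P_L,T_R)$ with sum at most one are attainable if and only if the following system has a real solution $(\xi,\zeta)$:

$$\boxed{\begin{aligned}2P_R&=W(R_s+R_a)+\zeta(R_s-R_a)+\xi g/\tau,\\ 2P_L&=W(L_s+L_a)+\zeta(L_s-L_a)-\xi g/\tau,\qquad \xi^2+\zeta^2\le W^2.\end{aligned}}\tag{18}$$

At fixed trapping weights, the attainable pairs $(P_R,P_L)$ therefore form a filled ellipse, which may degenerate. The states realizing a target are exactly those of Eq. (5) with

$$|c_s|^2=\frac{W+\zeta}2,\qquad |c_a|^2=\frac{W-\zeta}2,\qquad 2c_s^*c_a=\xi\pm i\sqrt{W^2-\xi^2-\zeta^2},\tag{19}$$

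where $(\xi,\zeta)$ solves Eq. (18) and $w_L,w_R$ are any zero-sum vectors obeying Eq. (6).

Suppose both tails are eventually constant. By Eq. (12), $f_\pm$ are then rational, with modulus less than one on the closed disk, so $D$ has no zeros there. By Eq. (9), the Poisson integral of the spectral measure is bounded, and hence $B=0$. The criterion reduces to $P_R+P_L=W$ and

$$|2P_R-W(R_s+R_a)|\le W\sqrt{(R_s-R_a)^2+g^2/\tau^2}.\tag{20}$$

### C. Paths with complete control

Suppose that $P_R=1$ and $P_L=1$ are both attainable. The second assumption implies $|f_-|<1$ on a set of positive measure. A state with $P_R=1$ has $P_L=0$, so its amplitude $u$ vanishes almost everywhere on that set. By Eq. (10),

$$Du=(r+f_+)\langle e_0^L,\psi\rangle+\tau\langle e_0^R,\psi\rangle .$$

A bounded analytic function whose boundary values vanish on a set of positive measure is identically zero. Since $\psi\neq0$, the function $f_+$ must be constant, and thus $f_+\equiv f_+(0)=0$. Symmetrically, $f_-\equiv0$.

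Conversely, if $f_\pm\equiv0$, the mean component $G(\sqrt{P_L}\,e_0^L+\sqrt{P_R}\,e_0^R)$ has the prescribed propagation weights.

It follows that *every probability quadruple with sum one is attainable if and only if $m_n=p\ge2$ for all $n<0$ and $m_n=q\ge2$ for all $n\ge0$.* The case $p=q$ is the result of Ref. [6].

### D. Periodic tails and bounded degree

For $z=e^{i\theta}$, the map $M_n$ is represented by the $SU(1,1)$ matrix $\exp[\frac12\ln(m_{n-1}/m_n)\sigma_x]\,e^{i\theta\sigma_z}$, where $\sigma_x,\sigma_z$ are Pauli matrices. Suppose the multiplicities have period $\ell$ from index $n_0$ onward. Let $\mathsf M(\theta)$ be the ordered product of these matrices over $n_0<n\le n_0+\ell$. Then $\mathsf M(0)=I$ and

$$\mathsf M'(0)=i\sum_n\exp[\ln(m_{n_0}/m_n)\sigma_x]\,\sigma_z .$$

Consequently,

$$2-\operatorname{tr}\mathsf M(\theta)=\det[\mathsf M(\theta)-I]=\theta^2\Big(\sum_nm_n\Big)\Big(\sum_n\frac1{m_n}\Big)+O(\theta^3).\tag{21}$$

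For small $\theta\ne0$, the period map is therefore elliptic. Its only fixed point in the closed disk is interior. Since $k^{(n_0+1)}$ is a fixed point, $|f_+|<1$ for almost every small $\theta$. If the left tail is also eventually periodic, then $|f_-|<1$ near $\theta=0$ as well, and $g>0$.

For the converse, let $(m_n)$ be bounded and let $|f_+|<1$ on a set of positive measure. The argument of Sec. III C gives $\langle e_0^R,(I-zU_0)^{-1}e_0^R\rangle=1/(1-f_+)$. The corresponding spectral measure thus has the nonzero absolutely continuous density $(1-|f_+|^2)/|1-f_+|^2$.

On the span of $e_0^R,s_1,s_2,\dots$, the operator $(U_0+U_0^\dagger)/2$ is a Jacobi matrix. Its diagonal is zero, and its off-diagonal entries are $b_n=m_n/\sqrt{d_nd_{n+1}}$ for $n\ge1$. Remling proved that a half-line Jacobi matrix with finitely many coefficient values and some absolutely continuous spectrum is eventually periodic [19, Theorem 1.1]. Let $\ell$ be the eventual period of $b_n$. The numbers $m_{n-1},m_n,b_n$ determine $m_{n+1}$. For large $n$, the triple $(m_{n-1},m_n,n\bmod\ell)$ therefore determines its successor. It takes finitely many values, so $m_n$ is eventually periodic.

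Thus, *for bounded multiplicities, some local state has $P_R>0$ if and only if the right tail is eventually periodic, and $g>0$ if and only if both tails are.*

For a fully periodic path, the solution is especially simple. Both $k$ and $f_-^*$ are fixed points of the period map. On the bands $\Sigma=\{|\operatorname{tr}\mathsf M|<2\}$ they coincide, so $\Theta=1$. In the gaps both lie on the unit circle, so $\Theta=0$. Substituting $f_-=k^*$ in Eq. (17) and using $q(1+r)=p(1-r)$ gives $R_s=L_s$ and $R_a=L_a$. A periodic full-line CMV matrix has purely absolutely continuous spectrum [18], so $B=0$ and all four coefficients equal $1/2$. The attainable targets are exactly those with

$$P_R+P_L=W,\qquad |P_R-P_L|\le W\,\frac{g}{\tau},\qquad g=\mu(\Sigma).\tag{22}$$

## V. A sharp limit on directional control

### A. Directional response at finite time

The number $g$ can be read from position measurements, without spectral projections. For $t\ge1$, define

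$$\Delta_n(t)=\frac{\tau_n}{t}\sum_{j=1}^t\Big(\|\chi_nU^j\psi_n^+\|^2-\|\chi_nU^j\psi_n^-\|^2\Big).$$

By Eqs. (9) and (11), the Abel mean of the summand, multiplied by $\tau_n$, is the average of $\Theta$ (based at $n$) over the circle $|z|=\rho$. Since $0\le\Theta\le1$, this average tends to $g$ as $\rho\to1$. For bounded sequences, Abel convergence implies Cesàro convergence by the Hardy–Littlewood theorem. Hence, at every vertex and for every spectral type,

$$\lim_{t\to\infty}\Delta_n(t)=g.\tag{23}$$

We next express $\Delta_n(t)$ through eigenphases. Write $A(t)=U^{-t}AU^t$ for an operator $A$. By Eq. (4), the operator $E=\chi_n(t)-\chi_n=\sum_{j=0}^{t-1}J_n(j)$ has finite rank and zero trace. It satisfies $E^2=E\chi_n(t)+\chi_n(t)E-E$. Therefore

$$t\Delta_n(t)=\sum_{j=1}^t\operatorname{tr}[J_n\chi_n(j)]=\operatorname{tr}[E\chi_n(t)]=\tfrac12\operatorname{tr}E^2 .$$

Introduce the reflection $Z_n=2\chi_n-I$. Then $Z_nZ_n(t)-I=2Z_nE$. Let $\omega_j\in(-\pi,\pi]$ be the finitely many nonzero eigenphases of the unitary $Z_nZ_n(t)$. Comparing Hilbert–Schmidt norms gives

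$$t\Delta_n(t)=\tfrac12\sum_j\sin^2(\omega_j/2).\tag{24}$$

### B. A triangle inequality for eigenphases

Let $\beta_*\approx1.1656$ be the solution of $\tan\beta=2\beta$ in $(0,\pi/2)$. It maximizes $\sin^2\beta/\beta$, with maximum $c_*\approx0.7246$. The same tangent-line constant occurs in a quantum speed limit [20]. The least concave majorant of $\sin^2$ on $[0,\pi/2]$ is the increasing function

$$\Phi(\beta)=\begin{cases}c_*\beta,&0\le\beta\le\beta_*,\\ \sin^2\beta,&\beta_*\le\beta\le\pi/2.\end{cases}$$

For a unitary $Y$ with $Y-I$ of finite rank and eigenphases $\omega_j\in(-\pi,\pi]$, put $\Lambda(Y)=\sum_j\Phi(|\omega_j|/2)$. We show that

$$\Lambda(YY')\le\Lambda(Y)+\Lambda(Y').\tag{25}$$

This is a unitary counterpart of Rotfel'd's inequality for concave functions of singular values [21]. Versions for norms of eigenphases appear in Ref. [22].

We may work in finite dimensions. The spectral theorem factors $Y'$ into unitaries $e^{i\omega P}$, with $P=|e\rangle\langle e|$ a rank-one projection and $|\omega|\le\pi$. The values of $\Lambda$ on these factors add up to $\Lambda(Y')$, so it suffices to treat one factor. Take $\omega>0$; the other sign is the mirror image.

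Consider $Y_x=Ye^{ixP}$ for $0\le x\le\omega$. The eigenvectors of $Y$ orthogonal to $e$ are unaffected, so we pass to the orthogonal complement of their span. There no eigenvector of $Y_x$ is orthogonal to $e$, and all eigenvalues are consequently simple. By first-order perturbation theory, the eigenvalue with normalized eigenvector $y_j$ moves counterclockwise with angular speed $|\langle e,y_j\rangle|^2$. These speeds sum to one.

No point of the circle is visited twice. Indeed, if $Y_xy=\lambda y$ and $Y_{x'}y'=\lambda y'$ for nonzero vectors $y,y'$, then

$$\langle y,y'\rangle=\langle Y_xy,Y_{x'}y'\rangle=\langle y,y'\rangle+(e^{i(x'-x)}-1)\langle y,e\rangle\langle e,y'\rangle ,$$

which forces $x=x'$. The eigenvalues therefore sweep disjoint arcs of total length $\omega$.

The change in $\Lambda$ is the integral over these arcs of the derivative of $\Phi(|\theta|/2)$. This derivative is nonpositive on $(-\pi,0)$. On $(0,\pi)$ it is nonnegative and nonincreasing. Its integral over a set of length $\omega$ is therefore at most its integral over $(0,\omega)$, which equals $\Phi(\omega/2)$. This proves Eq. (25).

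### C. The bottleneck law

The unitary $Z_nZ_n(1)=Z_nGZ_nG$ is the identity away from vertex $n$. At that vertex it is a product of two reflections whose axes meet at the angle $\beta_n$. Its eigenvalues there are $e^{\pm2i\beta_n}$, so $\Lambda[Z_nZ_n(1)]=2\Phi(\beta_n)$. In the product

$$Z_nZ_n(t)=[Z_nZ_n(1)]\,[Z_n(1)Z_n(2)]\cdots[Z_n(t-1)Z_n(t)],$$

all factors are unitarily equivalent. Equation (25) gives $\Lambda[Z_nZ_n(t)]\le2t\,\Phi(\beta_n)$.

To move the launch to the origin, write $Z_0Z_0(t)=[Z_0Z_n]\,[Z_nZ_n(t)]\,[Z_n(t)Z_0(t)]$. Each outer factor equals $-I$ on a subspace of dimension $2|n|$ and $I$ on its complement, so it has $\Lambda=2|n|$. We now use Eq. (24) and $\sin^2\le\Phi$. For every multiplicity sequence, every vertex $n$, and every $t\ge1$,

$$\boxed{0\le\Delta_0(t)\le\Phi(\beta_n)+\frac{2|n|}{t},\qquad g\le\inf_n\Phi(\beta_n).}\tag{26}$$

By Sec. IV A, one mismatched vertex $n$ thus limits the range of $P_R$ from every bundle to $W\Phi(\beta_n)$, however distant that bundle is. It limits the phase control at vertex $0$ to $W\Phi(\beta_n)/\tau$.

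### D. Optimality

Fix a rational ratio $\kappa=m_{-1}/m_0\ge1$, so that $r=\cos\beta$ and $\tau=\sin\beta=2\sqrt\kappa/(1+\kappa)$. An isolated junction has $f_\pm=0$ and $g=\sin^2\beta$. It attains the bound on $g$ in Eq. (26) when $\beta\ge\beta_*$.

Now let $\beta<\beta_*$. We first construct suitable return amplitudes by prescribing a boundary phase, as is done with Krein functions in inverse spectral theory [23]. Take the step function equal to $\beta_*$ for $|\theta|<\pi\beta/\beta_*$ and zero elsewhere on the circle. Let $\varphi$ be one of its Fejér means. Then $\varphi$ is an even trigonometric polynomial with average $\beta$ and values in $(0,\beta_*)$. As the order of the mean grows, $L^1$ convergence gives

$$\int\sin^2\varphi\,d\mu\longrightarrow\frac{\beta}{\beta_*}\sin^2\beta_*=\Phi(\beta).$$

Let $Q(w)$ be the polynomial with real coefficients whose real part on the circle is $\varphi$. Then $Q(0)=\beta$, and $0<\operatorname{Re}Q<\beta_*$ on the closed disk. Put

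$$F=\frac{N_-}{N_+},\qquad N_\pm=\sin\frac{Q\pm\beta}{2}.$$

Elementary trigonometric identities give

$$|N_+|^2-|N_-|^2=\sin\beta\,\sin(\operatorname{Re}Q),\qquad N_+^2-2\cos\beta\,N_+N_-+N_-^2=\sin^2\beta .$$

The first shows that $F$ is analytic with $|F|<1$ on the closed disk. It has real coefficients, and $F(0)=0$. For the choice $f_-=-f_+=F(z^2)$, the two identities yield, on the circle,

$$\Theta=\frac{\sin^2\beta\,(1-|F|^2)^2}{|1-2\cos\beta\,F+F^2|^2}=\sin^2\varphi .\tag{27}$$

It remains to approximate this choice by a graph. Apply Schur's algorithm $h_j=(\gamma_j+wh_{j+1})/(1+\gamma_jwh_{j+1})$ to $h_0=F/w$. The parameters $\gamma_j$ lie in $(-1,1)$. Boyd's form of Szegő's theorem [24] states that

$$\int\ln(1-|h_K|^2)\,d\mu=\sum_{j\ge K}\ln(1-\gamma_j^2).$$

The left side is finite for $K=0$, so the series converges and $h_K\to0$ in $L^2$.

Let $h^{[K]}$ have Schur parameters $\gamma_0,\dots,\gamma_{K-1},0,0,\dots$. At each point of the circle, $h_0$ and $h^{[K]}$ are the images of $h_K$ and $0$ under the same disk automorphism. Hence $|h_0-h^{[K]}|\le2|h_K|$, and $wh^{[K]}\to F$ in measure. The fraction in Eq. (27) is a bounded continuous function of $F$ in the open disk. Its integral therefore converges when $F$ is replaced by $wh^{[K]}$.

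By Eq. (12), this replacement corresponds to $r_{\pm n}=-\gamma_{n-1}$ for $1\le n\le K$ and $r_n=0$ for $|n|>K$. At fixed $K$, the value of $g$ is continuous in these parameters, so we may take them rational. All ratios $m_n/m_{n-1}=(1-r_n)/(1+r_n)$ are then rational, and only finitely many differ from one. A common factor makes every $m_n$ an integer. We have proved

$$\boxed{\sup\{g:\ m_{-1}/m_0=\kappa\}=\Phi\Big(\arcsin\frac{2\sqrt\kappa}{1+\kappa}\Big).}\tag{28}$$

The supremum is unchanged if only paths with eventually constant tails are admitted. The multiplicities needed to approach it may be large.

Since $\Phi(\beta)>\sin^2\beta$ exactly when $0<\beta<\beta_*$, some path improves on the isolated junction if and only if

$$\kappa>\cot^2(\beta_*/2)\approx2.30 .$$

No choice of the surrounding multiplicities raises $g$ for a $2:1$ junction, but a suitable choice does so for a $3:1$ junction.

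## VI. Explicit inverse-design examples

Table I compares the uniform path with four paths containing a $9:1$ junction. For such a junction, $\sin\beta=3/5$ and the optimal bound is $\Phi(\beta)\approx0.466$. All five paths have $B=0$.

**Table I.** Exact averaged transmission and attainable range of $P_R/W$. The bar marks the launch vertex.

| Path | Multiplicities | $g$ | Range of $P_R/W$ |
|---|---|---|---|
| (a) | $\dots,2,2\mid2,2,\dots$ | $1$ | $[0,1]$ |
| (b) | $\dots,18,18\mid2,2,\dots$ | $9/25$ | $[0,1]$ |
| (c) | $\dots,18,18\mid18,2,2,\dots$ | $9/25$ | $[0,9/25]$ |
| (d) | $\dots,9,9,18\mid2,4,4,\dots$ | $180/481\approx0.374$ | $\frac12\pm\frac{10}{\sqrt{481}}$ |
| (e) | $\dots,2,18\mid2,18,\dots$ (period two) | $\frac2\pi\arcsin\frac35\approx0.410$ | $\frac12\pm\frac5{3\pi}\arcsin\frac35$ |

Paths (a) and (b) have $f_\pm=0$. Path (c) has $f_-=0$, $f_+=4z^2/5$, and $D=1$. Moving the launch one step away from the junction thus already destroys complete control.

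Path (d) has $r=4/5$ and $f_-=-f_+=\gamma z^2$ with $\gamma=1/3$. Residue integration gives

$$\int\frac{d\mu}{|D|^2}=\frac{1+\gamma^2}{(1-\gamma^2)[(1+\gamma^2)^2-4r^2\gamma^2]},\qquad \int\frac{z^2\,d\mu}{|D|^2}=\frac{2r\gamma}{1+\gamma^2}\int\frac{d\mu}{|D|^2}.$$

Hence $R_s=161/962$ and $R_a=801/962$, and Eq. (20) gives the range.

For path (e), $\operatorname{tr}\mathsf M=2(\cos2\theta-r^2)/\tau^2$. The bands are $\cos2\beta<\cos2\theta<1$, and Eq. (22) gives $g=2\beta/\pi$. Both (d) and (e) improve on the isolated junction, but neither reaches the optimum.

The target $(P_R,T_L,P_L,T_R)=(0.4,0.1,0.3,0.2)$ used in Ref. [6] has $P_R/W=4/7$. It is unattainable on path (c). On path (d), Eq. (18) is solved by $\zeta=0$ and $\xi=481/3000$, which gives

$$V=\sqrt{0.35}\,(s+e^{i\vartheta}a)+\sqrt{0.1}\,\hat w_L+\sqrt{0.2}\,\hat w_R,\qquad\cos\vartheta=\frac{481}{2100}.$$

Here $\hat w_L$ and $\hat w_R$ are any unit zero-sum vectors in their blocks.

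## VII. Conclusion

Trapping by zero-sum deviations is independent of the edge multiplicities, whereas propagation depends on the whole path. Equations (16)–(19) solve the forward and inverse problems for every multiplicity sequence. They show that the complete control found in Ref. [6] persists only when the launch vertex is the sole possible junction. At bounded degree, a tail that is not eventually periodic closes the corresponding propagating sector altogether.

The averaged transmission $g$ fixes the phase control available at a vertex and the full range of control available from a bundle. The exact limit that one vertex places on it is $\Phi(\beta_n)$. The corresponding optimum when several neighboring junctions are prescribed, or when the degree is capped, remains open.

## Appendix A: The bottleneck law on arbitrary graphs

Consider any locally finite multigraph with the shift $S$ of Sec. II and arbitrary unitary coins $C_v$. Divide the edges into a left class and a right class, so that only finitely many vertices meet both. Let $\chi$ project onto the channels of the right edges, and put $Z=2\chi-I$. At each vertex $v$ meeting both classes, write the nonzero singular values of $\chi C_v(I-\chi)$ as $\sin\beta_{v,j}$, with $0<\beta_{v,j}\le\pi/2$.

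The projection $\chi$ commutes with $S$. At $v$, the projections $\chi$ and $C_v^\dagger\chi C_v$ have equal rank, and the $\beta_{v,j}$ are the nonzero principal angles between their ranges. In the plane belonging to each angle, $U^\dagger\chi U-\chi$ has eigenvalues $\pm\sin\beta_{v,j}$, with unit eigenvectors $\psi^\pm_{v,j}$. In the same plane, $ZZ(1)$ has eigenvalues $e^{\pm2i\beta_{v,j}}$. Define the total directional response of the cut by

$$\Delta(t)=\frac1t\sum_{l=1}^t\sum_{v,j}\sin\beta_{v,j}\Big(\|\chi U^l\psi_{v,j}^+\|^2-\|\chi U^l\psi_{v,j}^-\|^2\Big).$$

The derivation of Eq. (24) used only that $U^\dagger\chi U-\chi$ has finite rank and zero trace, so it applies here.

Take any second division, with angles $\beta'_{v,j}$, that differs from the first on a finite number $b$ of edges. The two reflections differ on a subspace of dimension $2b$. Repeating Sec. V C gives

$$0\le\Delta(t)\le\sum_{v,j}\Phi(\beta'_{v,j})+\frac{2b}{t}.\tag{A1}$$

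For a Grover coin with $p_v$ left and $q_v$ right channels, the off-diagonal block has constant entries. Its only nonzero singular value is $2\sqrt{p_vq_v}/(p_v+q_v)$. Hence

$$\limsup_{t\to\infty}\Delta(t)\le\inf\sum_v\Phi\Big(\arcsin\frac{2\sqrt{p_vq_v}}{p_v+q_v}\Big),\tag{A2}$$

where the infimum runs over all such second divisions. By Eqs. (23) and (28), the capacity assigned to a vertex in this minimum-cut bound cannot be lowered for any ratio $p_v/q_v$.
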